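# The Landesman–Lazer index formula from one coercivity inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokocki computed the Leray–Schauder degree associated with the period map of a semilinear evolution equation at resonance. He deduced that periodic solutions exist under Landesman–Lazer conditions. We give a short, direct proof under the same hypotheses. After multiplication by a fixed linear isomorphism, the displacement of the period map makes an acute angle with an explicit vector field outside a ball. This gives the a priori bound, the index formula and the value of the index at once. No averaging theorem or continuation argument is needed. The resonant averaging theorem, on which the original proof rests, follows separately in a few lines.

## 1. Statements and earlier work

All spaces are real, and $T>0$ is fixed. We write $\deg$ for the Leray–Schauder degree at $0$, $\deg_B$ for the Brouwer degree at $0$, and $B_R$ for the open ball of radius $R$ about $0$.

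### The main theorem

Let $\Omega\subset\mathbb R^n$ be bounded and open, and let $X=L^2(\Omega)$. Let $-A$ generate a compact $C_0$ semigroup $S_A$ on $X$, and let $\lambda$ be a real eigenvalue of $A$. Put $S(t)=e^{\lambda t}S_A(t)$ and $K=S(T)$, and assume
$$N:=\operatorname{Ker}(A-\lambda I)=\operatorname{Ker}(A^*-\lambda I)=\operatorname{Ker}(I-K).\tag{1}$$
Let $P$ be the orthogonal projection onto $N$. Let $d=\dim N$, and let $\mu$ be the total algebraic multiplicity of the eigenvalues of $K$ in $(1,\infty)$. Both numbers are finite because $K$ is compact.

Let $f:[0,\infty)\times\Omega\times\mathbb R\to\mathbb R$ be continuous, $T$-periodic in the first variable and uniformly Lipschitz in the last. Assume that $|f|\le m$ and that the limits $f_\pm(t,\xi)=\lim_{y\to\pm\infty}f(t,\xi,y)$ exist. Put $F(t,x)(\xi)=f(t,\xi,x(\xi))$. The period map is $\Phi(x)=u(T)$, where $u$ is the mild solution of
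$$\dot u=-Au+\lambda u+F(t,u)\tag{2}$$
with $u(0)=x$. For $z\in N$, write $z^\pm=\max(\pm z,0)$ and define
$$g(z)=\int_0^TPF(t,z)\,dt,\qquad J(z)=\int_0^T\!\!\int_\Omega\big(f_+z^+-f_-z^-\big)\,d\xi\,dt.$$

**Theorem 1** (Kokocki [8, Theorems 4.1 and 4.2, Proposition 4.4]). *Suppose that $J$ does not vanish on the unit sphere of $N$. Then there is $R_0$ such that all fixed points of $\Phi$ and all zeros of $g$ have norm at most $R_0$. For every $R>R_0$,*
$$\deg(I-\Phi,B_R)=(-1)^{\mu+d}\deg_B(g,B_R\cap N),\tag{3}$$
*and*
$$\deg_B(g,B_R\cap N)=\begin{cases}1&\text{if }J>0\text{ on the unit sphere of }N,\\ (-1)^d&\text{if }J<0\text{ on the unit sphere of }N,\\ 0&\text{otherwise.}\end{cases}\tag{4}$$
*In the first two cases, which are the Landesman–Lazer conditions, (2) has a $T$-periodic mild solution.*

### The averaging theorem

We also prove the other principal result of [8]. Here $X$ is any Banach space, $-A$ generates a compact $C_0$ semigroup $S$, and $K=S(T)$. Assume that
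$$N:=\operatorname{Ker}A=\operatorname{Ker}(I-K)\ne\{0\},$$
and that $X=N\oplus M$ with $M$ closed and invariant under every $S(t)$. Let $P$ be the projection onto $N$ along $M$.

Let $F:[0,\infty)\times X\to X$ be continuous, and locally Lipschitz in $x$ uniformly in $t$. Assume $\|F(t,x)\|\le\gamma(t)(1+\|x\|)$ with $\gamma$ continuous. Define $d,\mu,g$ as above, and let $\Phi_\varepsilon$ be the time-$T$ map of $\dot u=-Au+\varepsilon F(t,u)$.

**Theorem 2.** *Let $W\subset X$ be bounded and open, and suppose that $g\neq0$ on $N\cap\partial W$. For all sufficiently small $\varepsilon>0$, the map $\Phi_\varepsilon$ has no fixed point on $\partial W$, and*
$$\deg(I-\Phi_\varepsilon,W)=(-1)^{\mu+d}\deg_B(g,W\cap N).$$

Theorem 3.2 of [8] is the case $W=U\oplus V$, with $U\subset N$ and $0\in V\subset M$ bounded and relatively open. In that case $W\cap N=U$ and $N\cap\partial W=\partial_NU$.

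### Earlier proofs

The sign conditions are due to Landesman and Lazer [11], and to Williams [14] for multiple eigenvalues. Existence results for periodic parabolic problems go back to Brezis and Nirenberg [2] and Hess [7].

The proof of Theorem 1 in [8] has four stages.

1. The averaging theorem is proved by deforming the equation through an auxiliary family of evolution equations with three parameters.
2. The periodic solutions of the equation with nonlinearity $\varepsilon F$ are bounded uniformly in $\varepsilon\in(0,1]$.
3. Excision and continuation carry the degree from small $\varepsilon$ to $\varepsilon=1$.
4. The degree of $g$ is computed separately.

That proof uses four arguments by contradiction with extraction of subsequences. The scheme of averaging followed by continuation also appears for damped hyperbolic equations [3], in fractional power spaces [9], and on $\mathbb R^n$ [4]. Those settings are not treated here.

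Short existence proofs are known for elliptic problems and ordinary differential equations; see [14], Hastings and McLeod [6], and Korman [10]. Closest in spirit is Amster [1], who estimates the period map of a planar system directly on a large circle. These arguments do not give (3), and I know of no earlier direct proof of it.

### What is new

The contribution is the proof. We factor $I-\Phi=LG$, with $L$ a linear isomorphism, and exhibit a simple field $D$ such that
$$\langle G(x),D(x)\rangle\ge\delta(\|x\|-R_0)\qquad\text{for every }x\in X.$$
This inequality holds at all points, not only at initial values of periodic solutions. It therefore determines the degree without any deformation of the differential equation. It comes from an elementary pointwise estimate, which also gives the degree of $g$. These estimates replace all four stages above. No subsequence is extracted, and $R_0$ is given by a formula.

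The tools are classical. The factorization is a form of the Lyapunov–Schmidt splitting. The division of the kernel equation by $\varepsilon$, needed only for Theorem 2, is the device of Mawhin's continuation theorem [12]. The acute angle principle is a case of the Poincaré–Bohl theorem. No result of [8] is used.

### Standard facts used

We use Gronwall's inequality, the Fredholm alternative, and existence and uniqueness of mild solutions [13, Chapter 6]. A map is called *compact* if it is continuous and takes bounded sets to relatively compact sets.

We also use three textbook properties of the degree [5, Chapter 2]. In them, $W$ is bounded and open, $I-G$ is compact, and $G\ne0$ on $\partial W$.

* **(D1) Homotopy and existence.** The degree is invariant under compact homotopies without zeros on $\partial W$. If it is nonzero, then $G$ has a zero in $W$.
* **(D2) Reduction.** If $I-G$ takes values in a finite-dimensional subspace $N$, then $\deg(G,W)=\deg_B(G|_N,W\cap N)$.
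* **(D3) Linear factors.** If $L$ is a linear isomorphism and $I-L$ is compact, then $\deg(LG,W)=(-1)^\nu\deg(G,W)$. Here $\nu$ is the total algebraic multiplicity of the eigenvalues of $I-L$ in $(1,\infty)$.

In a Hilbert space, (D1) gives the *acute angle principle*: if $I-D$ is also compact and $\langle G,D\rangle>0$ on $\partial W$, then $\deg(G,W)=\deg(D,W)$. Indeed, on $\partial W$ every convex combination of $G$ and $D$ has positive inner product with $D$.

## 2. Factoring the displacement

This section applies to both settings. In each of them,
$$S(t)P=PS(t)=P\qquad(t\ge0).\tag{5}$$
Indeed, $S(t)$ fixes the kernel $N$ of its generator, so $S(t)P=P$. In the setting of Theorem 2, $PS(t)=P$ follows from the invariance of $M$. In the setting of Theorem 1, assumption (1) gives
$$\frac{d}{dt}\langle S(t)x,z\rangle=-\langle S(t)x,(A^*-\lambda I)z\rangle=0$$
for $z\in N$ and $x$ in the domain of $A$. Hence $PS(t)=P$ by density.

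Put $Q=I-P$, $M=\operatorname{Ker}P$ and $a=\sup_{0\le t\le T}\|S(t)\|$. For $\varepsilon\in[0,1]$ and $x\in X$, let $u$ be the solution of
$$u(t)=S(t)x+\varepsilon\int_0^tS(t-s)F(s,u(s))\,ds.\tag{6}$$
Then $\Phi_\varepsilon(x):=u(T)=Kx+\varepsilon C_\varepsilon(x)$, where
$$C_\varepsilon(x)=\int_0^TS(T-t)F(t,u(t))\,dt.$$
By (5),
$$PC_\varepsilon(x)=\int_0^TPF(t,u(t))\,dt.\tag{7}$$
For Theorem 1 we need only $\varepsilon=1$, since $\Phi=\Phi_1$.

The following routine lemma ensures that degree theory applies.

**Lemma 3.** *The map $(\varepsilon,x)\mapsto C_\varepsilon(x)$ is compact on $[0,1]\times X$.*

*Proof.* For $x$ in a bounded set, Gronwall's inequality bounds $u$ on $[0,T]$ uniformly in $\varepsilon$ and $x$. So $\|F(t,u(t))\|\le b$ for some constant $b$. For $0<\eta<T$, the point $C_\varepsilon(x)$ is within $ab\eta$ of
$$S(\eta)\int_0^{T-\eta}S(T-\eta-t)F(t,u(t))\,dt.$$
These points form a relatively compact set, because $S(\eta)$ is compact. Since $\eta$ is arbitrary, the values $C_\varepsilon(x)$ form a totally bounded set.

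For continuity, fix $(\varepsilon,x)$ with solution $u$. Since $u([0,T])$ is compact, there are $r,\ell>0$ such that each $F(t,\cdot)$ is $\ell$-Lipschitz on every closed ball of radius $r$ centred in $u([0,T])$. Let $\tilde u$ be the solution for $(\tilde\varepsilon,\tilde x)$. As long as $\|\tilde u-u\|\le r$, Gronwall's inequality gives
$$\|\tilde u(t)-u(t)\|\le a\big(\|\tilde x-x\|+bT|\tilde\varepsilon-\varepsilon|\big)e^{a\ell T}.$$
If the right side is less than $r$, the distance never reaches $r$, and the estimate holds on all of $[0,T]$. Then $\|C_{\tilde\varepsilon}(\tilde x)-C_\varepsilon(x)\|$ is at most $a\ell T$ times that right side. ∎

The operator $I-K$ maps $M$ injectively into $M$. By the Fredholm alternative it has a bounded inverse there. Define
$$E=\big((I-K)|_M\big)^{-1}Q,\qquad L_\varepsilon=I-K+\varepsilon P,\qquad G_\varepsilon=Q-(P+\varepsilon E)C_\varepsilon.$$
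By Lemma 3, the map $(\varepsilon,x)\mapsto x-G_\varepsilon(x)$ is compact. Since $L_\varepsilon Q=I-K$, $L_\varepsilon P=\varepsilon P$ and $L_\varepsilon E=Q$, we have
$$I-\Phi_\varepsilon=L_\varepsilon G_\varepsilon.$$

Let $0<\varepsilon\le1$. Then $L_\varepsilon$ equals $\varepsilon I$ on $N$ and $I-K$ on $M$. So it is an isomorphism, and the eigenvalues of $I-L_\varepsilon$ in $(1,\infty)$ have total multiplicity $\mu$. Hence the fixed points of $\Phi_\varepsilon$ are exactly the zeros of $G_\varepsilon$. If none lies on $\partial W$, then (D3) gives
$$\deg(I-\Phi_\varepsilon,W)=(-1)^\mu\deg(G_\varepsilon,W).\tag{8}$$

## 3. Proof of Theorem 1

The function $J$ is continuous and positively homogeneous, and the unit sphere of $N$ is compact. So there is $\delta>0$ with $|J(z)|\ge2\delta\|z\|$ on $N$. Define $h:N\to N$ by
$$h(z)=(\operatorname{sgn}J(z))\,z.$$
This map is continuous, because $\operatorname{sgn}J$ is locally constant away from $0$ and $\|h(z)\|=\|z\|$.

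**Lemma 4.** *There is $c>0$ such that, for all $z\in N$ and $v\in C([0,T],X)$,*
$$\int_0^T\langle F(t,v(t)),h(z)\rangle\,dt\ \ge\ \delta\|z\|-c\Big(1+\max_{0\le t\le T}\|v(t)-z\|\Big).$$

*Proof.* For $\rho>0$ put
$$\omega_\rho(t,\xi)=\max_{\pm}\ \sup_{y>\rho}|f(t,\xi,\pm y)-f_\pm(t,\xi)|.$$
This function is measurable, since the supremum may be taken over rational $y$. It is at most $2m$ and tends pointwise to $0$ as $\rho\to\infty$. By dominated convergence, we can fix $\rho$ with $\int_0^T\|\omega_\rho(t,\cdot)\|\,dt\le\delta$.

Suppressing $(t,\xi)$, we have for all real $y$ and $p$
$$\big|f(y)p-(f_+p^+-f_-p^-)\big|\le\omega_\rho|p|+2m\big(\rho+|y-p|\big).\tag{9}$$
Indeed, if $|p|>\rho+|y-p|$, then $y$ has the sign of $p$ and $|y|>\rho$, so the left side is at most $\omega_\rho|p|$. Otherwise it is at most $2m|p|\le2m(\rho+|y-p|)$.

Put $y=v(t)(\xi)$ and $p=z(\xi)$ in (9), and integrate over $\xi$ and then $t$. With $c=2mT(\rho|\Omega|+|\Omega|^{1/2})$, the Cauchy–Schwarz inequality gives
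$$\Big|\int_0^T\langle F(t,v(t)),z\rangle\,dt-J(z)\Big|\le\delta\|z\|+c\Big(1+\max_t\|v(t)-z\|\Big).$$
Multiply the expression inside the absolute value by $\operatorname{sgn}J(z)$, and use $|J(z)|\ge2\delta\|z\|$. ∎

The error in Lemma 4 is only linear in $\|v-z\|$, so a quadratic term will absorb it.

**The coercivity inequality.** Put $G=G_1$ and $C=C_1$. For $x\in X$ write $z=Px$ and $w=Qx$, and define
$$D(x)=w-h(z).$$
Let $u$ solve (2) with $u(0)=x$. Since $\|F\|\le b:=m|\Omega|^{1/2}$ and $S(t)z=z$, formula (6) gives
$$\|C(x)\|\le abT,\qquad \|u(t)-z\|\le a\|w\|+abT\quad(0\le t\le T).$$
The components of $G(x)$ in $M=N^\perp$ and in $N$ are $w-EC(x)$ and $-PC(x)$, respectively. By (7) and Lemma 4,
$$\begin{aligned}\langle G(x),D(x)\rangle&=\|w\|^2-\langle EC(x),w\rangle+\int_0^T\langle F(t,u(t)),h(z)\rangle\,dt\\ &\ge\|w\|^2-c_1\|w\|+\delta\|z\|-c_0,\end{aligned}$$
where $c_1=a(bT\|E\|+c)$ and $c_0=c(1+abT)$.

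Now $\|w\|^2-c_1\|w\|\ge\delta\|w\|-\frac14(c_1+\delta)^2$ and $\|w\|+\|z\|\ge\|x\|$. Therefore
$$\langle G(x),D(x)\rangle\ge\delta(\|x\|-R_0),\qquad R_0:=\frac{c_0+\frac14(c_1+\delta)^2}{\delta}.\tag{10}$$
Lemma 4 with $v\equiv z$ also gives
$$\langle g(z),h(z)\rangle\ge\delta\|z\|-c\ge\delta(\|z\|-R_0).\tag{11}$$

**The degree.** By (10) and (11), all fixed points of $\Phi$ and all zeros of $g$ have norm at most $R_0$. Let $R>R_0$. By the acute angle principle, $G$ and $D$ have the same degree on $B_R$, and $g$ and $h$ have the same degree on $B_R\cap N$.

The map $I-D=P+h\circ P$ takes values in $N$, and $D|_N=-h$. So (8) and (D2) give
$$\begin{aligned}\deg(I-\Phi,B_R)&=(-1)^\mu\deg(D,B_R)\\&=(-1)^\mu\deg_B(-h,B_R\cap N)\\&=(-1)^{\mu+d}\deg_B(g,B_R\cap N).\end{aligned}$$
This is (3).

If $J>0$ on the unit sphere, then $h=I$, which has degree $1$. If $J<0$ there, then $h=-I$, which has degree $(-1)^d$. Otherwise the sphere is disconnected, so $d=1$ and $J(e)>0>J(-e)$ for a unit vector $e\in N$. Then $h(se)=|s|e$, which has degree $0$. This proves (4).

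In the first two cases the degree in (3) is nonzero, so $\Phi$ has a fixed point. By uniqueness and the periodicity of $f$, the solution starting there is $T$-periodic. ∎

**Remark (existence without degree theory).** Under either Landesman–Lazer condition, $D=Q\mp P$ is a self-adjoint linear involution. The map $\Gamma=I-DG$ is compact, and (10) says that $\langle x-\Gamma(x),x\rangle>0$ when $\|x\|=R>R_0$.

Compose $\Gamma$ with the radial retraction onto $\overline{B_R}$, and let $x$ be a fixed point given by Schauder's theorem. If $\|\Gamma(x)\|>R$, then $\|x\|=R$ and $\Gamma(x)=\tau x$ with $\tau>1$, which the inequality excludes. So $\Gamma(x)=x$. Hence $G(x)=0$ and $\Phi(x)=x$.

## 4. Proof of Theorem 2

The family $G_\varepsilon$ is defined at $\varepsilon=0$ too. By (7),
$$G_0(x)=Qx-\int_0^TPF(t,S(t)x)\,dt.$$
Thus $I-G_0$ takes values in $N$, every zero of $G_0$ lies in $N$, and $G_0|_N=-g$. In particular, $G_0$ has no zero on $\partial W$.

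Since $(\varepsilon,x)\mapsto x-G_\varepsilon(x)$ is compact, the set
$$\{(\varepsilon,x)\in[0,1]\times\partial W:\ G_\varepsilon(x)=0\}$$
is compact. It has no point with $\varepsilon=0$, so for some $\varepsilon_0\in(0,1)$ it has no point with $\varepsilon\le\varepsilon_0$.

Let $0<\varepsilon\le\varepsilon_0$. Then $\Phi_\varepsilon$ has no fixed point on $\partial W$, and (8), (D1) and (D2) give
$$\begin{aligned}\deg(I-\Phi_\varepsilon,W)&=(-1)^\mu\deg(G_0,W)\\&=(-1)^\mu\deg_B(-g,W\cap N)\\&=(-1)^{\mu+d}\deg_B(g,W\cap N).\qquad∎\end{aligned}$$
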